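\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathsf K}
\newcommand{\Cone}{\mathsf C}

\begin{document}

\title{A Calabi--Yau theorem for heterotic string solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An existence and uniqueness theorem is proved for supersymmetric
solutions of type I supergravity. On a Stein asymptotically conical
Calabi--Yau manifold of complex dimension $n\ge3$, every suitably
decaying solution of the linear Bianchi identity determines exactly one
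complete solution of the gravitino, dilatino and gaugino equations
coupled to the Bianchi identity. No symmetry is assumed, and neither the
flux nor $\alpha'$ has to be small. In real dimension six, the solutions
asymptotic to a given background are parametrised by the decaying
harmonic $(1,1)$-forms. Complete solutions with closed non-zero flux,
non-constant dilaton and holonomy $SU(3)$ are obtained on infinitely
many manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A bosonic background of the heterotic string, or of type I supergravity,
consists of a Riemannian spin manifold $(M,g)$, a dilaton $\phi$, a
three-form flux $H$ and a gauge connection with curvature $F$. Write
$\nabla^\pm=\nabla^g\pm\frac12H$. The background is supersymmetric if a
non-zero spinor $\epsilon$ satisfies the gravitino, dilatino and gaugino
equations
\begin{equation}\label{sup}
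\nabla^+\epsilon=0,\qquad (d\phi-\tfrac12H)\cdot\epsilon=0,\qquad
F\cdot\epsilon=0 .
\end{equation}
In supergravity these are coupled to the Bianchi identity
\begin{equation}\label{bi}
dH=2\alpha'\,Tr(F\wedge F),
\end{equation}
where $\alpha'\ge0$ and the sign of $Tr$ is the one giving the gauge
field positive energy. Together \eqref{sup} and \eqref{bi} imply the
equations of motion \cite{GMPW}. The case $\alpha'=0$ is the common
sector of the type II theories. Anomaly cancellation replaces \eqref{bi}
by
\begin{equation}\label{bi1}
dH=2\alpha'\big(Tr(F\wedge F)-Tr(R^-\wedge R^-)\big),
\end{equation}
where $R^-$ is the curvature of $\nabla^-$.

On a compact manifold, \eqref{sup} and \eqref{bi} force the flux to
vanish \cite{IP,GMW}. The objects of interest are therefore the complete
non-compact solutions, or string solitons. In dimension four their
construction reduces to a linear equation. In higher dimensions they
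have been found case by case. There are the conformally flat solitons of
\cite{HS,GN}, the non-conformally flat product solutions of P.~Ivanov
and S.~Ivanov \cite{II}, and the solitons over manifolds with Killing
spinors of Harland and N\"olle \cite{HN}. On the deformed conifold there
are the solution of Chamseddine--Volkov and Maldacena--N\'u\~nez
\cite{CV,MN} and the asymptotically conical family of \cite{CNP,MM}.
Foscolo and Garcia-Fernandez \cite{FG} have recently analysed the
$SU(2)^2$-invariant solutions with $dH=0$ on the smoothing and the small
resolutions of the conifold, as possible bubbles in conifold
transitions. All these constructions reduce the system to algebraic or
ordinary differential equations. For the related Hull--Strominger system
one also has scalar reductions on torus bundles \cite{FY,FTY}, and
perturbations of K\"ahler solutions for small $\alpha'$
\cite{LY,AGF,CPY}.

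When $H=0$ there is a general theory. Asymptotically conical Ricci-flat
K\"ahler metrics exist and are unique under cohomological hypotheses
\cite{TY,CH1,CH2}, and there is a parallel theory for instantons
\cite{Ba}. The question behind the examples above is whether such a
theory exists in the presence of flux.

We show that it does, on Stein manifolds. Fix a Stein asymptotically
conical Calabi--Yau manifold of complex dimension $n\ge3$ and an
asymptotically conical instanton on it. Theorem~\ref{main} states that
each decaying solution $\gamma$ of the Bianchi identity on this fixed
background determines one and only one solution of \eqref{sup} and
\eqref{bi} in the corresponding class. The form $\gamma$ and the constant
$\alpha'$ may be arbitrarily large. To our knowledge this is the first
existence theorem for these equations with flux, in dimension six or
higher, which requires neither symmetry nor a small parameter.

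In dimension six the form $\gamma$ always exists, and we obtain a
classification (Theorem~\ref{six}). For every $\alpha'\ge0$, the
solutions asymptotic to the background correspond bijectively to the
decaying harmonic $(1,1)$-forms. For instance, the affine threefold
$x^2+y^2+z^p+w^p=1$ carries a family of complete solutions with $dH=0$,
$H\ne0$ and holonomy $SU(3)$, which depends on at least $p-1$
unrestricted real parameters. These also solve \eqref{bi1}. The deformed
conifold is the case $p=2$.

The proof is by the continuity method. It uses the fact that a solution
induces a Hermitian--Einstein metric on a holomorphic bundle $Q$ of
higher rank. This goes back to Bismut \cite{Bis} and to de la Ossa,
Larfors and Svanes \cite{OLS}. We use it in the form given by
Garcia-Fernandez, Jordan and Streets \cite{GJS} and by Garcia-Fernandez
and Gonz\'alez Molina \cite{GG}. The local estimates of
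Section~\ref{secQ} are elliptic versions of estimates for the pluriclosed
flow \cite{St,GJS,GGS}. The classes in which we solve the equations are
weighted versions of the Aeppli classes of \cite{GRST}, and the question
whether solutions are non-degenerate is studied in \cite{GRT}. Two
further steps are needed. In Section~\ref{seclin} we write the second
variation at an arbitrary solution as a square. In Section~\ref{secap} we
show that the region where a solution differs from the background cannot
spread to infinity.

The method depends on the sign in \eqref{bi} and on the Stein property.
It says nothing about compact manifolds, and it reaches \eqref{bi1} only
through Remark~\ref{anom}.

\section{General properties of asymptotically conical Calabi--Yau
manifolds}

Let $n\ge3$. Throughout, $(X,J,g_0)$ is a connected Ricci-flat K\"ahler
manifold of complex dimension $n$, with K\"ahler form $\omega_0$ and a
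holomorphic volume form of constant length. It is \emph{asymptotically
conical}. This means that the complement of a compact set is identified
with the end of a Ricci-flat K\"ahler cone
\[
\Cone=(0,\infty)\times L,\qquad g_\Cone=dr^2+r^2g_L,
\]
with $L$ compact and connected, so that the $k$-th derivatives of
$g_0-g_\Cone$ and $J-J_\Cone$ are $O(r^{-\nu-k})$ for some $\nu>0$. Since
$g_L$ has positive Ricci curvature, $b_1(L)=0$. We extend $r$ to a smooth
function $r\ge1$ on $X$.

Fix $0<\theta<1$ and $1<\delta<2$. Let $C^{k,\theta}_w$ be the usual
weighted H\"older space of sections with $|\nabla^jv|=O(r^{w-j})$, and
let $C^\infty_w=\bigcap_kC^{k,\theta}_w$. We call the norms with $w=0$
\emph{scale-invariant}.

An \emph{asymptotically conical instanton} is a holomorphic vector bundle
$E\to X$ with a Hermitian metric $h_0$ whose curvature satisfies
\[
F_0\wedge\omega_0^{n-1}=0,\qquad \tr F_0=0,\qquad F_0\in C^\infty_{-2},
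\qquad \iota_{\partial_r}F_0=O(r^{-2-\nu}).
\]
Here $\nu$ may be decreased if necessary. The trivial bundle and the
tangent bundle are examples.

\begin{lem}\label{lap}
Let $2-2n<w<0$. On a Hermitian bundle with a unitary connection whose
curvature lies in $C^\infty_{-2}$, the operator
$\nabla^*\nabla:C^{k+2,\theta}_w\to C^{k,\theta}_{w-2}$ is an
isomorphism. So is $g^{j\bar k}\partial_j\partial_{\bar k}$ on functions,
for any Hermitian metric $g$ with $g-g_0\in C^\infty_{-\delta}$. On
functions, $\nabla^*\nabla$ is surjective also for $0<w<1$.
\end{lem}

\begin{proof}
The statements about functions follow from the Fredholm theory of
\cite{LM} and the maximum principle; see \cite[\S2]{CH1}. The Laplacian
of the cone has no indicial roots in $(2-2n,0)$, and none in $(0,1)$ by
the Lichnerowicz estimate. In the bundle case, solve Dirichlet problems
on the sets $\{r\le\rho\}$. Kato's inequality bounds the solutions by a
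multiple of the positive solution of $\nabla^*\nabla f=r^{w-2}$. The
Schauder estimates then give existence, and Kato's inequality gives
uniqueness.
\end{proof}

The Stein property enters the proof of Theorem~\ref{main} only through
the next lemma. Put $\varepsilon=\frac12\min(\nu,1)$.

\begin{lem}\label{psh}
If $X$ is Stein, it carries strictly plurisubharmonic functions $\psi$
and $\psi_\delta$ with the following properties.
\begin{enumerate}
\item[a)] $\psi=\log r+O(1)$, and $\pm\beta\le C\,i\partial\db\psi$ for
all real $(1,1)$-forms $\beta$ with $|\beta|\le r^{-2}$ and
$|\iota_{\partial_r}\beta|\le r^{-2-\varepsilon}$.
\item[b)] $\psi_\delta=r^{2-\delta}$ near infinity, and
$i\partial\db\psi_\delta\ge c\,r^{-\delta}\omega_0$ with $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Near infinity take $\psi=\log r+r^{-\varepsilon}$. Its complex Hessian is
comparable to $r^{-2}$ on the orthogonal complement of $\partial_r$ and
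$J\partial_r$, and to $r^{-2-\varepsilon}$ on their span. The errors are
$O(r^{-2-\nu})$. This gives a) near infinity, and b) is clear there. To
extend either function inwards, take on a large annulus its regularised
maximum with $c_1f+c_2$. Here $f$ is a strictly plurisubharmonic function
on $X$ and $c_1>0$ is small. The constant $c_2$ is chosen so that
$c_1f+c_2$ is the larger function on the inner boundary and the smaller
on the outer one.
\end{proof}

\section{The supersymmetry equations in dimension $2n$}

\subsection{The equations and the main theorem}
We identify a Hermitian tensor $g_{j\bar k}$ with the real form
$\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$. The curvature of a Hermitian
metric $h$ on $E$ is $F=F_{j\bar k}dz^j\wedge d\bar z^k$, where
$F_{j\bar k}=-\partial_{\bar k}(h^{-1}\partial_jh)$. By \cite{Str}, for
$SU(n)$-structures on $X$ the equations \eqref{sup} and \eqref{bi} become
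\begin{equation}\label{sys}
d(e^{-2\phi}\omega^{n-1})=0,\qquad F\wedge\omega^{n-1}=0,\qquad
i\partial\db\omega=-\alpha\tr(F\wedge F),
\end{equation}
where $e^{4\phi}=\omega^n/\omega_0^n$. The flux is
$H=i(\partial-\db)\omega$, and $\alpha\ge0$ is a fixed positive multiple
of $\alpha'$.

We first describe the classes in which \eqref{sys} is solved. For a
$(1,0)$-form $\xi$ put
\[
P(\xi)_{j\bar k}=\partial_{\bar k}\xi_j+\partial_j\overline{\xi_k}.
\]
This is the $(1,1)$-part of $d(2\im\xi)$. It is unchanged when $\xi$ is
replaced by $\xi+i\partial f$ with $f$ real. For a self-adjoint
endomorphism $s$ of $(E,h_0)$, let $\nabla^\lambda$ and $F_\lambda$ be
the Chern connection and the curvature of $h_0e^{\lambda s}$. The tensor
$(q_\lambda)_{j\bar k}=\tr(\nabla^\lambda_js\,\partial_{\bar k}s)$ is
non-negative, and
\[
\frac{d}{d\lambda}\tr(sF_\lambda)_{j\bar k}
=(q_\lambda)_{j\bar k}-\tfrac12(\tr s^2)_{j\bar k}.
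\]
Here $f_{j\bar k}$ stands for $\partial_j\partial_{\bar k}f$. Donaldson's
Bott--Chern form \cite{Do} can therefore be written in three ways:
\begin{equation}\label{B}
\begin{split}
B(s)&=\tr(sF_0)+\int_0^1(1-\lambda)q_\lambda\,d\lambda
=\int_0^1\tr(sF_\lambda)\,d\lambda+\tfrac14(\tr s^2)_{j\bar k}\\
&=\tr(sF_1)-\int_0^1\lambda q_\lambda\,d\lambda
+\tfrac12(\tr s^2)_{j\bar k}.
\end{split}
\end{equation}
Suppose that a real $(1,1)$-form $\gamma$ satisfies the \emph{linear
Bianchi identity}
\begin{equation}\label{lb}
i\partial\db\gamma=-\alpha\tr(F_0\wedge F_0).
\end{equation}
By the second expression in \eqref{B}, the last equation of \eqref{sys}
then holds for all pairs
\begin{equation}\label{ans}
g=g_0+\gamma+P(\xi)-2\alpha B(s),\qquad h=h_0e^s .
\end{equation}

\begin{thm}\label{main}
Let $X$ be a Stein asymptotically conical Calabi--Yau manifold of complex
dimension $n\ge3$, and let $(E,h_0)$ be an asymptotically conical
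instanton. Let $\alpha\ge0$ and $1<\delta<2$, and let
$\gamma\in C^\infty_{-\delta}$ satisfy \eqref{lb}. Then exactly one
solution $(g,h)$ of \eqref{sys} has the form \eqref{ans} with $g>0$,
$\xi\in C^\infty_{1-\delta}$ and $s\in C^\infty_{-\delta}$.

The metric $g$ is complete. The dilaton is non-constant unless $H=0$ and
$\alpha F=0$.
\end{thm}

The form $\omega_0+\gamma$ need not be positive. The proof is completed
in Section~\ref{secap}.

\subsection{Curvature identities}
From now on $\nabla$ denotes Chern connections. Repeated indices are
summed in a unitary frame. We put
\begin{gather*}
T_{ij\bar k}=\partial_ig_{j\bar k}-\partial_jg_{i\bar k},\qquad
\tau_j=T_{jk\bar k},\qquad \FF=\sqrt{2\alpha}\,F,\\
\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad
dm=e^{-2\phi}d\mathrm{vol}_g=e^{2\phi}d\mathrm{vol}_{g_0}.
\end{gather*}
The \emph{mean curvature} of a Hermitian holomorphic bundle is the trace
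$\KK=[\nabla_k,\nabla_{\bar k}]$ of its curvature. That of the tangent
bundle is $S_{j\bar k}=R_{i\bar ij\bar k}$. Every section $v$ satisfies
\begin{equation}\label{boch}
\Delta|v|^2=|\nabla^{1,0}v|^2+|\db v|^2
+2\re\langle\nabla_k\nabla_{\bar k}v,v\rangle-\langle\KK v,v\rangle .
\end{equation}

\begin{lem}\label{ids}
Let $(g,h)$ solve \eqref{sys}.
\begin{enumerate}
\item[a)] The divergence of a $(1,0)$-vector field $W$ with respect to
$dm$ is $\nabla_jW^j$.
\item[b)] $\nabla_k\FF_{j\bar k}=T_{jk\bar p}\FF_{p\bar k}$ and
$\nabla_kT_{ij\bar k}=0$.
\item[c)] $S_{j\bar k}=T_{ij\bar p}\overline{T_{ik\bar p}}
+\tr(\FF_{j\bar i}\FF_{i\bar k})$ and $-4\Delta\phi=|T|^2+|\FF|^2$.
\item[d)] A $(1,0)$-form $\Upsilon$ with values in a bundle of mean
curvature zero satisfies
\[
\Delta|\Upsilon|^2\ge2\re\langle\nabla_k\nabla_{\bar k}\Upsilon_j
-T_{jk\bar p}\nabla_{\bar k}\Upsilon_p,\Upsilon_j\rangle .
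\]
\item[e)] The Bakry--\'Emery Ricci tensor of $(g,dm)$ is non-negative.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\partial\omega^{n-1}=\tau\wedge\omega^{n-1}$, the first equation
of \eqref{sys} says that $\tau=2\partial\phi$. The Riemannian divergence
of $W$ is $\nabla_jW^j+\tau_jW^j$, which gives a).

A closed $(1,1)$-form $\beta$, possibly bundle-valued, satisfies
\begin{equation}\label{closed}
\nabla_k\beta_{j\bar k}=\nabla_j\beta_{k\bar k}
+T_{jk\bar p}\beta_{p\bar k}.
\end{equation}
This gives the first part of b). Since $\partial\partial\omega=0$, the
cyclic sum over $i,j,k$ of
$\nabla_iT_{jk\bar l}+T_{ij\bar p}T_{pk\bar l}$ vanishes. Contract $i$
with $l$. Two of the derivative terms give
$\nabla_j\tau_k-\nabla_k\tau_j=-T_{jk\bar p}\tau_p$, and this cancels the
one surviving quadratic term. What remains is the second part of b).

In holomorphic coordinates the last equation of \eqref{sys} reads
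\begin{equation}\label{bicoord}
\partial_{\bar l}T_{ij\bar k}-\partial_{\bar k}T_{ij\bar l}
=\tr(\FF_{i\bar l}\FF_{j\bar k}-\FF_{j\bar l}\FF_{i\bar k}).
\end{equation}
The left side equals
\[
-R_{i\bar lj\bar k}-R_{j\bar ki\bar l}+R_{j\bar li\bar k}
+R_{i\bar kj\bar l}+T_{ij\bar p}\overline{T_{lk\bar p}} .
\]
We have $R_{j\bar ki\bar i}=-4\phi_{j\bar k}$. The identity
$R_{i\bar lj\bar k}-R_{j\bar li\bar k}=-\nabla_{\bar l}T_{ij\bar k}$ then
gives $R_{i\bar kj\bar i}=R_{j\bar ii\bar k}=-2\phi_{j\bar k}$.
Contracting $i$ with $l$ in \eqref{bicoord} proves the first formula in
c). The second is its trace.

For d), apply \eqref{boch}. The curvature term is
$S_{j\bar k}\langle\Upsilon_k,\Upsilon_j\rangle$. By c), the difference
of the two sides in d) is at least
$\sum_{k,p}|\nabla_{\bar k}\Upsilon_p
+\overline{T_{jk\bar p}}\Upsilon_j|^2$.

Finally take $\Upsilon=\partial f$ with $f$ real. By \eqref{closed} and
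d), $\Delta|\partial f|^2\ge2\re\langle\partial\Delta f,\partial f\rangle$
for all $f$. By a), $2\Delta$ is the weighted Laplacian of $(g,dm)$, so
this inequality is equivalent to e).
\end{proof}

\section{The Hermitian--Einstein metric induced from a solution}
\label{secQ}

Until the end of Section~\ref{secap} we consider the family of data
$(t\gamma,t\alpha)$ with $0\le t\le1$, all of which satisfy \eqref{lb}.
We keep writing $\gamma,\alpha$ for $t\gamma,t\alpha$. A \emph{solution}
is a solution of \eqref{sys} of the form described in
Theorem~\ref{main}. Constants are independent of $t$ and of the solution.
For every solution $\tr s$ is $\Delta$-harmonic and decays, so $\tr s=0$.

Write $\mathcal T=T^{1,0}X$ and
$Q=\mathcal T\oplus\End E\oplus\mathcal T^*$. A pair $(g,h)$ defines the
operator $\db_Q=\db+N$ on $Q$, where
\[
N_{\bar k}(V,b,\zeta)=\big(0,\;V^j\FF_{j\bar k},\;
\tr(b\,\FF_{j\bar k})+V^iT_{ij\bar k}\big).
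\]
By \eqref{bicoord}, $\db_Q^2=0$ whenever the last equation of \eqref{sys}
holds. Positivity of $g$ is not needed for this. The next proposition is
due to \cite{GJS,GG}. We include a proof to fix the normalisations.

\begin{prop}\label{HE}
If $(g,h)$ solves \eqref{sys}, the direct sum metric induced by $g$ and
$h$ on $(Q,\db_Q)$ has mean curvature zero.
\end{prop}

\begin{proof}
The mean curvature is the self-adjoint endomorphism
\[
\KK_0+\nabla_kN_{\bar k}+(\nabla_kN_{\bar k})^*
+[N_{\bar k},N_{\bar k}^*],
\]
where $\KK_0=\operatorname{diag}(S,0,-S^t)$. Its diagonal blocks on
$\mathcal T$ and $\mathcal T^*$ vanish by Lemma~\ref{ids}\,c). On
$\End E$ it is
\[
b\mapsto\FF_{j\bar k}\tr(b\,\FF_{k\bar j})
-\tr(b\,\FF_{j\bar k})\FF_{k\bar j}=0 .
\]
The blocks $\mathcal T\to\End E$ and $\End E\to\mathcal T^*$ are
contractions with $\nabla_k\FF_{j\bar k}-T_{jp\bar k}\FF_{k\bar p}$. The
block $\mathcal T\to\mathcal T^*$ is $\nabla_kT_{ij\bar k}$. All three
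vanish by Lemma~\ref{ids}\,b).
\end{proof}

Let $Q_0$ be the holomorphic bundle defined by the pair
$(g_0+\gamma,h_0)$. Let $\hat G$ be the direct sum metric induced on it
by $g_0$ and $h_0$.

\begin{lem}\label{iso}
For $(g,h)$ as in \eqref{ans} there is a holomorphic isomorphism
$U:(Q,\db_Q)\to Q_0$, lower triangular with the identity on the diagonal.
Its blocks $\mathcal T\to\End E$ and $\End E\to\mathcal T^*$ are given by
$-\sqrt{2\alpha}\int_0^1\nabla^\lambda s\,d\lambda$. Its block
$\mathcal T\to\mathcal T^*$ is $\partial\xi$ plus $\alpha$ times an
expression quadratic in the forms $\nabla^\lambda s$.
\end{lem}

\begin{proof}
Replace $(\xi,s)$ by $(\lambda\xi,\lambda s)$ in \eqref{ans}. The
$\lambda$-derivative of $g$ is
\[
P\big(\xi-\tfrac12\alpha\lambda\,\partial\tr s^2\big)
-2\alpha\tr(sF_\lambda).
\]
Hence the derivatives of $F_{j\bar k}$ and $T_{ij\bar k}$ are
\[
-\partial_{\bar k}\nabla^\lambda_js\qquad\text{and}\qquad
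\partial_{\bar k}(\partial\xi)_{ij}
-2\alpha\tr(\nabla^\lambda_is\,F_{j\bar k}
-\nabla^\lambda_js\,F_{i\bar k}).
\]
This says that $\frac d{d\lambda}\db_Q=[\db_Q,Y]$, where
\[
Y(V,b,\zeta)=\big(0,\;-\sqrt{2\alpha}\,V^j\nabla^\lambda_js,\;
-\sqrt{2\alpha}\tr(b\nabla^\lambda_js)+V^i(\partial\xi)_{ij}\big).
\]
Solve $U^{-1}\frac{d}{d\lambda}U=Y$ with $U(0)=1$, and take
$\lambda=1$.
\end{proof}

For a solution, let $G$ be the metric on $Q_0$ obtained by transporting
the metric of Proposition~\ref{HE} by $U$. It has mean curvature zero
with respect to $g$. Its restriction to $\mathcal T^*$ is $g^{-1}$, and
$\det(\hat G^{-1}G)=1$. Triangular factorisation recovers $g$, $s$ and
$U$ as smooth functions of $G$. Put
\[
\varpi=\log\frac{\tr(\hat G^{-1}G)}{\operatorname{rank}Q}\ge0 .
\]
This function tends to zero at infinity. An upper bound on $\varpi$
bounds $G$ above and below, and $\varpi$ is small exactly when $G$ is
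close to $\hat G$.

\begin{prop}\label{loc}
Every solution has the following properties.
\begin{enumerate}
\item[a)] $\Delta\varpi\ge-Cr^{-2}|g^{-1}-g_0^{-1}|_{g_0}-Cr^{-3}$.
\item[b)] For large $\rho$, on $\{r\le\rho\}$ we have
$\varpi\le\max_{r=\rho}\varpi+C\log(2\rho/r)$.
\item[c)] Suppose that $\varpi\le M$ on the $g_0$-ball of radius
$c\,r(x)$ about $x$, where $c>0$ is small and fixed. Then $G$, $g$,
$g^{-1}$, $s$ and $\partial\xi$ have scale-invariant $C^k$-norms at most
$C(k,M)$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\hat F$ be the curvature of $\hat G$. The standard inequality for
two metrics on a holomorphic bundle gives
$\Delta\varpi\ge-|g^{j\bar k}\hat F_{j\bar k}|$, with the operator norm
of $\hat G$. On $Q_0$ we have $N\in C^\infty_{-2}$. So $\hat F$ is the
direct sum of the curvatures of $g_0$ and $h_0$, up to $O(r^{-3})$. This
proves a).

It also shows that $\hat F=O(r^{-2})$ and
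$\iota_{\partial_r}\hat F=O(r^{-2-\varepsilon})$. By Lemma~\ref{psh},
$|g^{j\bar k}\hat F_{j\bar k}|\le C\Delta\psi$ for \emph{every} metric
$g$. Thus $\varpi+C\psi$ is $\Delta$-subharmonic, and b) follows.

For c), rescale by $r(x)^{-2}$. On a ball of fixed size there are
holomorphic coordinates and a holomorphic frame of $Q_0$ in which $g_0$,
$\hat G$ and their inverses have uniformly bounded derivatives. In this
frame $G$ and $g$ are bounded above and below. Let
$\Upsilon=G^{-1}\partial G$. Then $-\nabla_{\bar k}\Upsilon_j$ is the
curvature of $G$, so \eqref{closed} and Lemma~\ref{ids}\,d) give
$\Delta|\Upsilon|^2\ge0$. The vanishing of the mean curvature reads
\begin{equation}\label{Geq}
g^{j\bar k}\partial_j\partial_{\bar k}G
=g^{j\bar k}\partial_{\bar k}G\,G^{-1}\partial_jG .
\end{equation}
Hence $\Delta\tr G\ge c'|\Upsilon|^2$ with $c'>0$.

Let $\eta$ be a cut-off function. Consider a maximum point of
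$\eta^2|\Upsilon|^2+A\tr G$, where $A$ is a large constant. If $\eta>0$
there, we eliminate $\partial|\Upsilon|^2$ using the vanishing of the
gradient and obtain
\[
0\ge(Ac'-C)|\Upsilon|^2-CA\,|\Upsilon|/\eta .
\]
So $\eta|\Upsilon|$ is bounded at the maximum point, and therefore
everywhere. The $W^{2,p}$ and Schauder estimates for \eqref{Geq} bound
all higher derivatives of $G$. The remaining bounds follow from
Lemma~\ref{iso}.
\end{proof}

\section{The linearised equations}\label{seclin}

A subscript $0$ refers to $(g_0,h_0)$. In particular
$\Delta_0=\nabla_k\nabla_{\bar k}=-\frac12\nabla^*\nabla$ on
$\mathcal T^*$ and on $\End E$. Put $e(g)=\tau-2\partial\phi$. The
linearisation of $e$ at $g_0$ is
\[
\ell(p)_j=\tfrac12\partial_j\tr_0p-\nabla_kp_{j\bar k}.
\]
With $\chi(\xi)=\im\big(g_0^{j\bar k}\partial_{\bar k}\xi_j\big)$, one
finds
\begin{equation}\label{gf}
\ell(P(\xi))-i\partial\chi(\xi)=-\Delta_0\xi .
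\end{equation}
Since $\chi(i\partial f)=\Delta_0f$, Lemma~\ref{lap} allows us to impose
$\chi(\xi)=0$ without changing $P(\xi)$.

Let $u=(\xi,s)\in C^{3,\theta}_{1-\delta}\times C^{3,\theta}_{-\delta}$
be such that the tensor $g$ in \eqref{ans} is positive. Define
\[
\mathcal E(t,u)=\Big(e(g)-i\partial\chi(\xi),\;
e^{s/2}\,g^{j\bar k}F_{j\bar k}\,e^{-s/2}\Big)
\in C^{1,\theta}_{-1-\delta}\times C^{1,\theta}_{-2-\delta}.
\]
By the first expression in \eqref{B}, this is a smooth map of second
order. Its linearisation in $u$ at $(0,0)$ is
\[
\mathcal L_0(\xi,s)=\big(-\Delta_0\xi,\;
-\Delta_0s-P(\xi)_{k\bar j}(F_0)_{j\bar k}\big).
\]
By Lemma~\ref{lap}, $\mathcal L_0$ is an isomorphism on sections of
weights $(w,w-1)$ whenever $3-2n<w<0$.

\begin{prop}\label{nondeg}
The zeros of $\mathcal E$ are exactly the solutions with $\chi(\xi)=0$.
At every zero, the linearisation $\mathcal L$ of $\mathcal E$ in $u$ is
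an isomorphism.
\end{prop}

\begin{proof}
Let $\Psi=e^{-2\phi}\omega^{n-1}$, so that $d\Psi=(e+\bar e)\wedge\Psi$.
If $e=i\partial\chi$, applying $d$ gives
$i\partial\db\chi\wedge\Psi=0$. Since $\chi$ decays, $\chi=0$ and $e=0$.
The same argument applies to the linearised equations at a zero.

\emph{Ellipticity and index.} The principal symbol of $\mathcal L$ is
block triangular. Its block in $s$ is the symbol of $\Delta$ times an
invertible endomorphism. Suppose that $\xi$ lies in the kernel of the
other block. The argument above, read on symbols, shows that the symbol
of $\chi$ annihilates $\xi$. Then \eqref{gf}, with the constant metric
$g$ in place of $g_0$, shows that $\xi$ is a real multiple of the symbol
of $i\partial$. The symbol of $\chi\circ i\partial=\Delta_0$ is non-zero,
so $\xi=0$. Thus $\mathcal L$ is elliptic. Elliptic regularity shows that
every zero $u$ lies in $C^\infty_{1-\delta}\times C^\infty_{-\delta}$,
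which proves the first assertion.

The coefficients of $\mathcal L-\mathcal L_0$ decay by an additional
factor $r^{-\delta}$. In the two diagonal principal parts, replace
$(g,s)$ by $((1-\lambda)g_0+\lambda g,\lambda s)$, and interpolate the
other terms linearly. This joins $\mathcal L$ to $\mathcal L_0$ through
elliptic operators asymptotic to $\mathcal L_0$. Hence $\mathcal L$ is
Fredholm of index zero.

\emph{The kernel.} Let $v=(\dot\xi,\dot s)\in\ker\mathcal L$. Iterating
$v=\mathcal L_0^{-1}(\mathcal L_0-\mathcal L)v$ shows that $v$ has
weights $(w,w-1)$ with $w=\frac12-n$. This justifies the integrations by
parts below.

Let $\sigma=h^{-1}\dot h$. By \cite[\S1]{Do}, the variation of $B(s)$ is
$\tr(\sigma F)$ plus $P$ of a local expression in $\dot s$ and
$\nabla\dot s$. Hence, for some $(1,0)$-form $\zeta\in C^\infty_w$,
\[
\dot g=M+M^*+Z,
\]
where
\[
M_{j\bar k}=\partial_{\bar k}\zeta_j,\qquad
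Z_{j\bar k}=\tr(b\,\FF_{j\bar k}),\qquad b=-\sqrt{2\alpha}\,\sigma .
\]
In the rest of the proof, traces and norms refer to $g$ and integrals to
$dm$. By Lemma~\ref{lap} we may add $i\partial f$ to $\zeta$ so that
$\tr M$ is real. Note that $\tr Z=0$.

The first equation of \eqref{sys} says that
$\int g^{j\bar k}\partial_{\bar k}\zeta'_j\,dm=0$ for all test forms
$\zeta'$. The variation of $dm$ is $\frac12\tr\dot g\,dm$. Linearising
and taking $\zeta'=\zeta$ gives
\[
\int\langle\dot g,M+M^*\rangle=\frac12\int(\tr\dot g)^2 .
\]
The second equation linearises to
$\nabla_{\bar k}\nabla_k\sigma+\dot g_{k\bar j}F_{j\bar k}=0$. Pairing
with $\sigma$ gives $\int\langle\dot g,Z\rangle=-\int|\db b|^2$. Adding
the two identities,
\begin{equation}\label{hess}
\int|\dot g|^2-\tfrac12(\tr\dot g)^2+|\db b|^2=0 .
\end{equation}

We claim that the left side equals $\int|\db_Q\mathbf e|^2$, where
$\mathbf e=(V,b,\zeta)$ and $V^j=-\overline{\zeta_j}$. By
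Lemma~\ref{ids}\,c),
\begin{align*}
|\db_Q\mathbf e|^2={}&|\nabla^{1,0}\zeta|^2+S(V,\bar V)+|\db b|^2
+|M+Z|^2\\
&-2\re\Big(\zeta_j\tr(\FF_{k\bar j}\nabla_{\bar k}b)
+\zeta_i\overline{T_{ij\bar k}}\,(M+Z)_{j\bar k}\Big).
\end{align*}
We integrate by parts using Lemma~\ref{ids}\,a) and b) and the commutator
$[\nabla_{\bar j},\nabla_{\bar k}]
=-\overline{T_{jk\bar p}}\nabla_{\bar p}$. This gives
\begin{align*}
\int|\nabla^{1,0}\zeta|^2+S(V,\bar V)&=\int|M|^2,\\
\int\tr(M^2)-(\tr M)^2
&=-\int\zeta_i\overline{T_{ij\bar k}}M_{j\bar k},\\
\int\tr(MZ)&=-\int\zeta_j\tr(\FF_{k\bar j}\nabla_{\bar k}b)
-\int\zeta_i\overline{T_{ij\bar k}}Z_{j\bar k}.
\end{align*}
Therefore
\[
\int|\db_Q\mathbf e|^2=\int2|M|^2+2\re\tr(M^2)+4\re\tr(MZ)+|Z|^2
-2(\tr M)^2+|\db b|^2 .
\]
This is the left side of \eqref{hess}, as claimed.

So $\mathbf e$ is holomorphic. By Proposition~\ref{HE} and \eqref{boch},
$|\mathbf e|^2$ is subharmonic. It decays, so $\mathbf e=0$ and
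$\dot g=0$. The linearised second equation now gives $\sigma=0$, also
when $\alpha=0$. Hence $\dot s=0$ and $P(\dot\xi)=0$. Since
$\chi(\dot\xi)=0$, \eqref{gf} gives $\dot\xi=0$.
\end{proof}

\section{A priori estimates and proof of the main theorem}\label{secap}

Proposition~\ref{loc} controls a solution inside any large sphere on
which $\varpi$ is bounded. It remains to find such a sphere whose radius
is independent of the solution.

\subsection{The exterior region}

\begin{lem}\label{ext}
There are constants $\varepsilon_0>0$, $\rho_0$ and $C$ with the
following property. Suppose that a solution has $\varpi\le\varepsilon_0$
on $\{r\ge\rho\}$, where $\rho\ge\rho_0$. Then there is a $(1,0)$-form
$\xi'$ on $X$ with $\chi(\xi')=0$, which equals $\xi+i\partial f$ on
$\{r\ge3\rho\}$ for some real function $f$, and
\[
\|\xi'\|_{C^{2,\theta}_{1-\delta}(X)}
+\|s\|_{C^{2,\theta}_{-\delta}(r\ge3\rho)}\le C\rho^\delta .
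\]
In particular $\varpi\le C(\rho/r)^\delta$ on $\{r\ge3\rho\}$.
\end{lem}

\begin{proof}
Put $p=g-g_0$. By Proposition~\ref{loc}\,b) and c), all scale-invariant
derivatives of $G$ are bounded on $\{r\ge\rho/2\}$. By interpolation, the
scale-invariant $C^3$-norms of $p$ and $s$ on $\{r\ge\rho\}$ are at most
some $\varepsilon_1$, which tends to zero with $\varepsilon_0$.

On the annulus $\{\rho\le r\le4\rho\}$, the form $d(2\im\xi)$ is bounded
with all its scale-invariant derivatives. Indeed, its components are
given by $P(\xi)$ and $\partial\xi$. Since $b_1(L)=0$, there is a
compactly supported real function $f_1$ such that $\xi+i\partial f_1$ is
$O(\rho)$ in the scale-invariant $C^3$-norm on
$\{2\rho\le r\le3\rho\}$.

Let $\eta$ be a cut-off function equal to $0$ for $r\le2\rho$ and to $1$
for $r\ge3\rho$. Put $\xi''=\eta(\xi+i\partial f_1)$. Choose $f_2$ by
Lemma~\ref{lap} so that $\xi'=\xi''+i\partial f_2$ has $\chi(\xi')=0$. By
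\eqref{gf},
\[
-\Delta_0\xi'=\ell(P(\xi'')).
\]
The right side vanishes for $r\le2\rho$ and is $O(\rho^{-1})$ for
$2\rho\le r\le3\rho$. For $r\ge3\rho$ it equals
\[
\big(\ell(p)-e(g_0+p)\big)-\ell(\gamma)+2\alpha\,\ell(B(s)),
\]
and the bracket is quadratic in $p$.

Let $\|p\|$ and $\|s\|$ denote the norms in $C^{1,\theta}_{-\delta}$ and
$C^{2,\theta}_{-\delta}$ on $\{r\ge3\rho\}$. Both are finite. Apply
Lemma~\ref{lap} to $\xi'$, and also to $\eta s$, using the equation
$g^{j\bar k}F_{j\bar k}=0$. Together with \eqref{ans}, this gives
\begin{align*}
\|\xi'\|_{C^{2,\theta}_{1-\delta}}
&\le C\big(\rho^\delta+\varepsilon_1\|p\|+\rho^{-2}\|s\|\big),\\
\|s\|&\le C\big(\rho^\delta+\|p\|+\varepsilon_1\|s\|\big),\\
\|p\|&\le C\big(1+\|\xi'\|_{C^{2,\theta}_{1-\delta}}
+\rho^{-2}\|s\|\big).
\end{align*}
For small $\varepsilon_1$ and large $\rho$ these imply the asserted
estimate. The bound on $\varpi$ follows from Lemma~\ref{iso}, because
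$\partial\xi=\partial\xi'$ on $\{r\ge3\rho\}$.
\end{proof}

\subsection{Solutions do not spread to infinity}

\begin{prop}\label{spread}
There is a constant $\rho_1$ such that every solution has
$\varpi\le\varepsilon_0$ on $\{r\ge\rho_1\}$.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of solutions for which
\[
\rho=\max\{r(x):\varpi(x)\ge\varepsilon_0\}
\]
tends to infinity. We omit the index of the sequence, and all $o(\cdot)$
terms refer to it.

Rescale by $\rho^{-2}$. By Proposition~\ref{loc}, along a subsequence $g$
and $\varpi$ converge smoothly on compact subsets of $\Cone$ to limits
$g_\infty$ and $\varpi_\infty$. By Proposition~\ref{loc}\,b) and
Lemma~\ref{ext},
\begin{equation}\label{lim}
\max_{r=1}\varpi_\infty=\varepsilon_0,\qquad
\varpi_\infty\le C\log(2/r)\ \ (r\le1),\qquad
\varpi_\infty\le Cr^{-\delta}\ \ (r\ge3).
\end{equation}
We shall prove that $g_\infty=g_\Cone$ and derive a contradiction.

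\emph{Step 1: decay of the limit.} The terms $\gamma$ and $\alpha B(s)$
disappear in the limit. The rescaled forms $\xi'$ of Lemma~\ref{ext}
subconverge to a form $\xi_\infty$. On $\{r>3\}$ it has weight $1-\delta$
and satisfies $g_\infty=g_\Cone+P(\xi_\infty)$. By \eqref{gf}, the
Laplacian of $\xi_\infty$ there is quadratic in $\nabla\xi_\infty$ and
$\nabla^2\xi_\infty$.

Suppose that $\xi_\infty$ has weight $w<0$. Then its Laplacian has weight
$2w-3$. Kato's inequality, the barrier $r^{w'}$ and the Schauder
estimates show that $\xi_\infty$ has weight $w'$, for any $w'<0$ with
$w'\ge2w-1$ and $w'>2-2n$. After finitely many steps,
\begin{equation}\label{fast}
\xi_\infty=O(r^{5/2-2n}),\qquad g_\infty-g_\Cone=O(r^{3/2-2n}),
\end{equation}
with the corresponding bounds on derivatives.

\emph{Step 2: the flux is small.} For a large constant $K$ let
$D=\{r\le K\rho\}\subset X$. By Lemma~\ref{ids}\,a) and c), the integral
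$\int_D|T|^2dm$ is bounded by a multiple of the flux of $\nabla\phi$
through $\partial D$. By \eqref{fast}, this flux is at most
$\rho^{2n-2}(CK^{-1/2}+o(1))$. The integral increases with $K$, and $K$
is arbitrary. Since $2\partial\phi=\tau$, for every fixed $K$ we get
\begin{equation}\label{en}
\int_D|d\phi|^2dm\le C\int_D|T|^2dm=o(\rho^{2n-2}).
\end{equation}
In particular the dilaton of $g_\infty$ is constant, and so is zero.

\emph{Step 3: the dilaton is small on average.} The function $\phi$ is
superharmonic and decays, so $\phi\ge0$. For large $K$ and $\rho$, the
weighted mean curvature of $\partial D$ is at least $1/(K\rho)$. By
Lemma~\ref{ids}\,e) and the Riccati comparison (see \cite{WW}), the
weighted Laplacian of the $g$-distance to $\partial D$ is at most
$-1/(K\rho)$ on $D$, in the sense of distributions. Hence every smooth
$f\ge0$ satisfies
\[
\int_Df\,dm\le K\rho\Big(\int_D|df|\,dm+\int_{\partial D}f\Big),
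\]
where the last integral uses the weighted area.

Taking $f=1$ gives $m(D)\le C(K\rho)^{2n}$. Now take $f=1-e^{-2\phi}$.
This function tends to zero uniformly on $\partial D$, and
$|df|\le2|d\phi|$. By \eqref{en} and the Cauchy--Schwarz inequality,
\begin{equation}\label{dil}
\int_D(1-e^{-2\phi})\,dm=o(\rho^{2n}).
\end{equation}

\emph{Step 4: the limit is the cone metric.} For a Hermitian tensor $p$
put
\[
I(p)=\int_D\tr_0p\;d\mathrm{vol}_{g_0}-\int_D\tr_gp\;dm .
\]
Let $\lambda_j$ be the eigenvalues of $g$ with respect to $g_0$. Since
$dm=e^{2\phi}d\mathrm{vol}_{g_0}$ and $\phi\ge0$,
\begin{equation}\label{ent}
\int_D\sum_j(\lambda_j+\lambda_j^{-1}-2)\,d\mathrm{vol}_{g_0}
\le I(g-g_0)+n\int_D(1-e^{-2\phi})\,dm .
\end{equation}
We estimate the three terms of
$I(g-g_0)=I(\gamma)+I(P(\xi))-2\alpha I(B(s))$.

By Lemma~\ref{psh}, $|\tr_g\gamma|\le C\Delta\psi_\delta$, and likewise
for $g_0$. The divergence theorem gives
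$I(\gamma)=O(\rho^{2n-\delta})$.

The first and third expressions in \eqref{B} give $\tr_0B(s)\ge0$ and
$\tr_gB(s)\le\frac12\Delta\tr s^2$. So $-2\alpha I(B(s))$ is at most a
boundary term of size $O(\rho^{2n-2})$.

The forms $\omega_0^{n-1}$ and $e^{-2\phi}\omega^{n-1}$ are closed.
Therefore $I(P(\xi))$ is a constant multiple of
\[
\int_{\partial D}\im\xi\wedge
\big(\omega_0^{n-1}-e^{-2\phi}\omega^{n-1}\big).
\]
We may replace $\xi$ by $\xi'$ in this integral, because their imaginary
parts differ by an exact form on $\partial D$. By \eqref{fast},
$|I(P(\xi))|\le\rho^{2n}(CK^{3-2n}+o(1))$.

Divide \eqref{ent} by $\rho^{2n}$, use \eqref{dil} and pass to the limit.
The integrand on the left is non-negative. So on any compact subset of
$\Cone$ its limit has integral at most $CK^{3-2n}$, for all large $K$.
Hence $g_\infty=g_\Cone$.

\emph{Step 5: contradiction.} By Step 4 and Proposition~\ref{loc}\,a),
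$\varpi_\infty$ is subharmonic on $\Cone$. By \eqref{lim} it tends to
zero at infinity and grows at most logarithmically at the vertex. The
maximum principle bounds it by every positive multiple of the harmonic
function $r^{2-2n}$. Thus $\varpi_\infty=0$, which contradicts
\eqref{lim}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\mathcal Z$ be the zero set of $\mathcal E$ over $0\le t\le1$. We
first show that $\mathcal Z$ is compact.

By Propositions~\ref{spread} and~\ref{loc}, the tensors $g$, $g^{-1}$ and
$s$ are uniformly bounded on $X$ in all scale-invariant norms. By
Lemma~\ref{ext}, $p=g-g_0$ and $s$ are bounded in
$C^{1,\theta}_{-\delta}$. By interpolation they are bounded in
$C^{k,\theta}_{-\delta'}$ for every $k$ and every $\delta'<\delta$.

The equation $\mathcal E=0$ can be written as
\[
\mathcal L_0u=\big(-\ell(\gamma),\;
\gamma_{k\bar j}(F_0)_{j\bar k}\big)+\mathcal N .
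\]
The first term on the right is $t$ times a fixed section. The term
$\mathcal N$ consists of expressions at least quadratic in $(p,s)$ and of
expressions linear in $\alpha B(s)$. It is therefore bounded in a space
with more derivatives and faster decay than the target of $\mathcal E$.
Such a space embeds compactly in the target. Hence the set of all $u$ is
precompact. The lower bound on $g$ passes to limits, so $\mathcal Z$ is
compact.

By Proposition~\ref{nondeg} and the implicit function theorem, the
projection $\mathcal Z\to[0,1]$ is a local homeomorphism. It is therefore
a finite covering. It remains to show that $u=0$ is the only zero with
$t=0$.

In that case $g=g_0+P(\xi)$, and the argument of Step 1 gives the decay
\eqref{fast} on $X$ itself. Let $D$ exhaust $X$. Step 2 gives $T=0$ and
$\phi=0$. Then \eqref{ent} gives $g=g_0$, and \eqref{gf} gives $\xi=0$.
Both $h$ and $h_0$ have mean curvature zero with respect to $g_0$, so
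$\log\tr e^s$ is subharmonic. As $s$ decays and $\tr s=0$, we get $s=0$.

The covering thus has one sheet, which proves existence and uniqueness at
$t=1$. The metric $g$ is complete because it is asymptotic to $g_0$. The
statement about the dilaton follows from Lemma~\ref{ids}\,c). \qed

\begin{rem}
The Stein hypothesis cannot be dropped. On the small resolution of the
conifold, take $\alpha=0$ and let $\gamma$ be a large negative multiple
of the pull-back of the Fubini--Study form. Every tensor $g$ of the form
\eqref{ans} then gives the exceptional curve negative area.
\end{rem}

\section{Examples}

\subsection{Classification in dimension six}
Let $n=3$. Choose $\delta\in(1,2)$ so that $-\delta$ is not an indicial
root of the Hodge Laplacian on two-forms. This excludes finitely many
values. Let $\mathcal H$ be the finite-dimensional space of real
$g_0$-harmonic $(1,1)$-forms in $C^\infty_{-\delta}$.

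\begin{thm}\label{six}
Let $X$ be a Stein asymptotically conical Calabi--Yau threefold with link
$L$, and let $(E,h_0)$ be an asymptotically conical instanton.
\begin{enumerate}
\item[a)] There is a real $(1,1)$-form $\gamma_F\in C^\infty_{-\delta}$
with $i\partial\db\gamma_F=-\tr(F_0\wedge F_0)$.
\item[b)] Fix $\alpha\ge0$. To $\eta\in\mathcal H$ assign the solution of
Theorem~\ref{main} with $\gamma=\alpha\gamma_F+\eta$. This is a bijection
from $\mathcal H$ onto the set of all solutions $(g,h_0e^s)$ of
\eqref{sys} with $g-g_0\in C^\infty_{-\delta}$ and
$s\in C^\infty_{-\delta}$.
\item[c)] $\dim\mathcal H\ge b_2(L)$.
\item[d)] The flux is non-zero and the dilaton is non-constant if
$\alpha>0$ and $F_0\ne0$. The same holds if $\alpha=0$, $b_2(X)=0$ and
$\eta\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
All operators refer to $g_0$. By the Bochner formula, decaying harmonic
functions, one-forms, five-forms and $(2,0)$-forms vanish. It follows
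that a co-closed two-form $d\zeta$ vanishes if $\zeta$ has weight in
$(-2,0)\setminus\{-1\}$. Indeed, by Lemma~\ref{lap} we may make $\zeta$
co-closed, and it is then harmonic.

A harmonic two-form of weight $\delta-4<-2$ is closed and co-closed, by
integration by parts. It is exact near infinity, by radial integration.
Since $X$ is Stein, $H^2_c(X)\cong H_4(X)=0$. So the form equals $d\zeta$
with $\zeta$ of weight $\delta-3$, and it vanishes. The weight $\delta-4$
is dual to $-\delta$. By \cite{LM}, the Laplacian on two-forms is
therefore surjective on weight $-\delta$. Its index there is half the
total multiplicity of the indicial roots between $\delta-4$ and
$-\delta$.

For each harmonic two-form $\kappa$ on $L$, both $\kappa$ and
$(\log r)\kappa$ are harmonic on the cone. The root $-2$ thus has
multiplicity at least $2b_2(L)$. Since decaying harmonic two-forms have
type $(1,1)$, this proves c).

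The K\"ahler identities give, for every closed $(2,2)$-form $\Theta$,
\begin{equation}\label{kah}
i\partial\db\Lambda\Theta=-\Delta_\partial\Theta .
\end{equation}
By the surjectivity above and the Hodge star, there is a real
$(2,2)$-form $\Theta\in C^\infty_{-\delta}$ with
$\Delta_\partial\Theta=\tr(F_0\wedge F_0)$. The five-form $d\Theta$ is
harmonic and decays, so it vanishes. Thus $\gamma_F=\Lambda\Theta$ proves
a).

Every $\eta\in\mathcal H$ is primitive and co-closed, since $\Lambda\eta$
and $d^*\eta$ are harmonic and decay. For a primitive co-closed
$(1,1)$-form $\eta$, apply \eqref{kah} to
$\Theta=*\eta=-\eta\wedge\omega_0$. It shows that $i\partial\db\eta=0$ if
and only if $\eta$ is harmonic. So the map in b) is well defined.

If two elements of $\mathcal H$ give the same solution, their difference
is $P(\xi)$ for some $\xi$ with $\chi(\xi)=0$. Since $\ell$ vanishes on
$\mathcal H$, \eqref{gf} gives $\xi=0$. So the map is injective.

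Conversely, given a solution as in b), the form
$\gamma'=g-g_0+2\alpha B(s)-\alpha\gamma_F$ is $\partial\db$-closed.
Solve $-\Delta_0\xi=\ell(\gamma')$ with $\xi\in C^\infty_{1-\delta}$.
Since $\chi\circ\ell=0$, the function $\chi(\xi)$ is harmonic and hence
zero. By \eqref{gf}, $\eta=\gamma'-P(\xi)$ satisfies $\ell(\eta)=0$. The
double trace of $i\partial\db\eta=0$ gives
\[
\Delta_0\tr_0\eta=\nabla_{\bar j}\nabla_k\eta_{j\bar k}
=\tfrac12\Delta_0\tr_0\eta .
\]
Hence $\tr_0\eta=0$, and $\eta$ is primitive and co-closed. Thus
$\eta\in\mathcal H$, which proves b).

For d), by Theorem~\ref{main} it suffices to show that $H\ne0$. Let
$\alpha>0$ and $F_0\ne0$. If $F$ were zero, the maximum principle would
give $h=h_0$, which is impossible. So $\tr(F\wedge F)\wedge\omega$, a
positive multiple of $|F|^2\omega^3$, is not identically zero. Hence
$dH\ne0$.

Let $\alpha=0$ and suppose that $H=0$. Then
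$\partial\eta=-i\db\partial\xi$. Since $\db^*\partial\eta=0$, the
$(2,0)$-form $\partial\xi$ is harmonic, so it vanishes and $d\eta=0$. If
$b_2(X)=0$, radial integration gives $\eta=d\zeta$ with $\zeta$ of weight
$1-\delta$. Hence $\eta=0$.
\end{proof}

\subsection{Solitons on affine hypersurfaces}
For $p\ge2$ let
\[
X_p=\{x^2+y^2+z^p+w^p=1\}\subset\mathbb C^4 .
\]
By \cite{CS}, the cone $x^2+y^2+z^p+w^p=0$ carries a Ricci-flat K\"ahler
cone metric, and its link is the connected sum of $p-1$ copies of
$S^2\times S^3$. By the existence theorem of \cite{CH2}, the smoothing
$X_p$ carries a Calabi--Yau metric asymptotic to this cone. The manifold
$X_p$ is Stein and has the homotopy type of a bouquet of $(p-1)^2$
three-spheres.

\begin{co}\label{exa}
Let $p\ge2$.
\begin{enumerate}
\item[a)] $X_p$ carries complete solutions of the gravitino and dilatino
equations with $dH=0$, $H\ne0$ and non-constant dilaton. They are
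parametrised by the non-zero vectors of a vector space of dimension at
least $p-1$.
\item[b)] For every $\alpha'>0$, $X_p$ carries complete solutions of
\eqref{sup} and \eqref{bi} with gauge bundle $TX_p$, $dH\ne0$ and
non-constant dilaton. They are parametrised by the same vector space.
\end{enumerate}
In both cases the holonomy of $\nabla^+$ is $SU(3)$.
\end{co}

\begin{proof}
Apply Theorem~\ref{six}, first with $E$ trivial and $\alpha=0$, and then
with $E=TX_p$. The holonomy of $\nabla^+$ lies in $SU(3)$. After
rescaling, $\nabla^+$ converges at infinity to the Levi-Civita connection
of the cone. The cone is not flat, so its holonomy algebra is
$\mathfrak{su}(3)$. By the Ambrose--Singer theorem, the dimension of the
holonomy algebra cannot increase in the limit.
\end{proof}

\begin{rem}\label{anom}
When $dH=0$, the curvatures of $\nabla^\pm$ satisfy
$R^-(X,Y,Z,V)=R^+(Z,V,X,Y)$. Hence $\nabla^-$ is an $SU(3)$-instanton.
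With $\nabla^-$ as gauge connection, the solutions of
Corollary~\ref{exa}\,a) satisfy \eqref{sup} and the anomaly cancellation
condition \eqref{bi1} exactly, for every $\alpha'$.
\end{rem}

\begin{rem}
On flat $\mathbb C^n$, $n\ge3$, the Newtonian potential of
$\tr(F_0\wedge F_0)$ is closed and is $O(r^{-2})$. By \eqref{kah},
equation \eqref{lb} is then solvable. So every asymptotically conical
instanton on $\mathbb C^n$ gives a soliton for every $\alpha'>0$. For
$n=4$ these are $Spin(7)$-solitons. Products of the six-dimensional
solutions with $\mathbb R$ and $\mathbb R^2$, with the $G_2$ and
$Spin(7)$-structures used in \cite{II}, solve the equations in dimensions
seven and eight.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGF} B.~Andreas, M.~Garcia-Fernandez, \emph{Solutions of the
Strominger system via stable bundles on Calabi--Yau threefolds}, Comm.
Math. Phys. 315 (2012).

\bibitem{Ba} S.~Bando, \emph{Einstein--Hermitian metrics on non-compact
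K\"ahler manifolds}, in: Einstein metrics and Yang--Mills connections,
Dekker, 1993.

\bibitem{Bis} J.-M.~Bismut, \emph{A local index theorem for non-K\"ahler
manifolds}, Math. Ann. 284 (1989).

\bibitem{CNP} R.~Casero, C.~N\'u\~nez, A.~Paredes, \emph{Towards the
string dual of $N=1$ SQCD-like theories}, Phys. Rev. D 73 (2006).

\bibitem{CV} A.~Chamseddine, M.~Volkov, \emph{Non-Abelian BPS monopoles
in $N=4$ gauged supergravity}, Phys. Rev. Lett. 79 (1997).

\bibitem{CPY} T.~Collins, S.~Picard, S.-T.~Yau, \emph{The Strominger
system in the square of a K\"ahler class}, arXiv:2211.03784.

\bibitem{CS} T.~Collins, G.~Sz\'ekelyhidi, \emph{Sasaki--Einstein metrics
and K-stability}, Geom. Topol. 23 (2019).

\bibitem{CH1} R.~Conlon, H.-J.~Hein, \emph{Asymptotically conical
Calabi--Yau manifolds, I}, Duke Math. J. 162 (2013).

\bibitem{CH2} R.~Conlon, H.-J.~Hein, \emph{Classification of
asymptotically conical Calabi--Yau manifolds}, Duke Math. J. 173 (2024).

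\bibitem{OLS} X.~de la Ossa, M.~Larfors, E.~Svanes, \emph{Restrictions of
heterotic $G_2$ structures and instanton connections}, arXiv:1709.06974.

\bibitem{Do} S.~Donaldson, \emph{Anti self-dual Yang--Mills connections
over complex algebraic surfaces and stable vector bundles}, Proc. London
Math. Soc. 50 (1985).

\bibitem{FG} L.~Foscolo, M.~Garcia-Fernandez, \emph{Cohomogeneity one
solutions of the IIB system}, arXiv:2609.28280.

\bibitem{FTY} J.-X.~Fu, L.-S.~Tseng, S.-T.~Yau, \emph{Local heterotic
torsional models}, Comm. Math. Phys. 289 (2009).

\bibitem{FY} J.-X.~Fu, S.-T.~Yau, \emph{The theory of superstring with
flux on non-K\"ahler manifolds and the complex Monge--Amp\`ere equation},
J. Differential Geom. 78 (2008).

\bibitem{GG} M.~Garcia-Fernandez, R.~Gonz\'alez Molina, \emph{Futaki
invariants and Yau's conjecture on the Hull--Strominger system},
arXiv:2303.05274.

\bibitem{GGS} M.~Garcia-Fernandez, R.~Gonz\'alez Molina, J.~Streets,
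\emph{Pluriclosed flow and the Hull--Strominger system},
arXiv:2408.11674.

\bibitem{GJS} M.~Garcia-Fernandez, J.~Jordan, J.~Streets,
\emph{Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math.
Pures Appl. 177 (2023).

\bibitem{GRST} M.~Garcia-Fernandez, R.~Rubio, C.~Shahbazi, C.~Tipler,
\emph{Canonical metrics on holomorphic Courant algebroids}, Proc. London
Math. Soc. 125 (2022).

\bibitem{GRT} M.~Garcia-Fernandez, R.~Rubio, C.~Tipler, \emph{Gauge
theory for string algebroids}, J. Differential Geom. 128 (2024).

\bibitem{GMPW} J.~Gauntlett, D.~Martelli, S.~Pakis, D.~Waldram,
\emph{$G$-structures and wrapped NS5-branes}, Comm. Math. Phys. 247
(2004).

\bibitem{GMW} J.~Gauntlett, D.~Martelli, D.~Waldram, \emph{Superstrings
with intrinsic torsion}, Phys. Rev. D 69 (2004).

\bibitem{GN} M.~G\"unaydin, H.~Nicolai, \emph{Seven-dimensional
octonionic Yang--Mills instanton and its extension to an heterotic string
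soliton}, Phys. Lett. B 351 (1995).

\bibitem{HN} D.~Harland, C.~N\"olle, \emph{Instantons and Killing
spinors}, JHEP 03 (2012), arXiv:1109.3552.

\bibitem{HS} J.~Harvey, A.~Strominger, \emph{Octonionic superstring
solitons}, Phys. Rev. Lett. 66 (1991).

\bibitem{II} P.~Ivanov, S.~Ivanov, \emph{$SU(3)$-instantons and
$G_2,Spin(7)$-heterotic string solitons}, Comm. Math. Phys. 259 (2005),
arXiv:math/0312094.

\bibitem{IP} S.~Ivanov, G.~Papadopoulos, \emph{A no-go theorem for string
warped compactifications}, Phys. Lett. B 497 (2001).

\bibitem{LY} J.~Li, S.-T.~Yau, \emph{The existence of supersymmetric
string theory with torsion}, J. Differential Geom. 70 (2005).

\bibitem{LM} R.~Lockhart, R.~McOwen, \emph{Elliptic differential
operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12
(1985).

\bibitem{MM} J.~Maldacena, D.~Martelli, \emph{The unwarped, resolved,
deformed conifold: fivebranes and the baryonic branch of the
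Klebanov--Strassler theory}, JHEP 01 (2010).

\bibitem{MN} J.~Maldacena, C.~N\'u\~nez, \emph{Towards the large $N$
limit of pure $N=1$ super Yang--Mills}, Phys. Rev. Lett. 86 (2001).

\bibitem{St} J.~Streets, \emph{Pluriclosed flow, Born--Infeld geometry,
and higher integrability results for generalized K\"ahler manifolds},
Comm. Partial Differential Equations 41 (2016).

\bibitem{Str} A.~Strominger, \emph{Superstrings with torsion}, Nuclear
Phys. B 274 (1986).

\bibitem{TY} G.~Tian, S.-T.~Yau, \emph{Complete K\"ahler manifolds with
zero Ricci curvature, II}, Invent. Math. 106 (1991).

\bibitem{WW} G.~Wei, W.~Wylie, \emph{Comparison geometry for the
Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009).

\end{thebibliography}

\end{document}
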